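# One Condorcet cycle suffices: a short proof that strategyproofness limits decisiveness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer (2025) proved that an ex post efficient randomized voting rule cannot be much more decisive than uniform random dictatorship if it is strategyproof for a utility function that nearly ties the top two alternatives. We give a one-page, self-contained proof that also improves the constant by a factor of two. The idea is to add the utilities of the three rankings in a Condorcet cycle. We also give a proof of Lederer's impossibility theorem for Condorcet-consistent rules that has no case distinctions and covers three further electorate sizes.

## 1. Definitions and results

There are $n$ voters and $m$ alternatives. A *profile* gives each voter a strict ranking of the alternatives. We write rankings as words, best alternative first. A *rule*, or social decision scheme, $f$ maps each profile to a lottery over the alternatives.

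Fix utilities $u=(u_1,\dots,u_m)$ with $u_1>\dots>u_m$. A voter with ranking $P$ assigns utility $u_j$ to the $j$-th alternative of $P$. Her expected utility for a lottery $p$ is denoted by $u_P(p)$. A rule is

- **$u$-strategyproof** if no voter can ever increase her expected utility by misreporting her ranking (this is called $u^\Pi$-strategyproofness in [8]);
- **ex post efficient** if it gives probability $0$ to every dominated alternative, where $z$ is *dominated* by $y$ if all voters rank $y$ above $z$;
- **$(k,\alpha)$-unanimous** if it gives probability at least $\alpha$ to every alternative that at least $n-k$ voters rank first;
- **Condorcet-consistent** if it gives probability $1$ to the Condorcet winner whenever there is one. A *Condorcet winner* beats each other alternative by a strict majority.

*Uniform random dictatorship* selects the favorite of a uniformly random voter. It is ex post efficient, $u$-strategyproof for every $u$, and $(k,\frac{n-k}{n})$-unanimous for every $k$. The question is how much the last guarantee can be improved. For $m\ge3$, put
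$$\delta=\frac{u_1-u_2}{u_2-u_3}>0 .$$

### Previous results

Gibbard [5] showed that, for $m\ge3$, the only ex post efficient rules that are strategyproof for all $u$ are random dictatorships. Other proofs are due to Duggan [4], Tanaka [11] and Sen [10]. Benoît [2] showed that strategyproofness conflicts with always selecting an alternative that all but one voter rank first. Brandt, Lederer and Romen [3] relax efficiency and Condorcet-consistency while keeping strategyproofness for all $u$.

For one fixed $u$, the best previous results are the following two theorems of Lederer. The first is our main subject.

> **Decisiveness theorem** [8, Theorem 5]. Let $m,n\ge3$, $1\le k\le n-1$, $\epsilon>0$ and $\delta\le\epsilon/2$. No ex post efficient, $u$-strategyproof rule is $(k,\frac{n-k}{n}+\epsilon)$-unanimous.

> **Condorcet theorem** [8, Theorem 3]; see also [7]. Let $m\ge4$, $n\ge5$ and $n\notin\{6,8\}$. For every $u$, no Condorcet-consistent rule is $u$-strategyproof.

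The only proof of the decisiveness theorem that we know of is the one in [8]. It consists of

1. an invariance lemma for profiles with two undominated alternatives;
2. a contraction lemma for coalitions, proved by solving a parametric linear program;
3. an expansion lemma, proved with different profiles and a case distinction;
4. a Euclidean-style descent on coalition sizes, with three divisibility cases.

### What is new

**Theorem 1.** *Let $m\ge3$ and $1\le k\le n-1$. If an ex post efficient, $u$-strategyproof rule is $(k,\frac{n-k}{n}+\epsilon)$-unanimous, then $\epsilon\le\delta$.*

The hypothesis of the decisiveness theorem gives $\epsilon\ge2\delta>\delta$, so Theorem 1 implies that theorem in full. The rule is not assumed to treat voters or alternatives symmetrically.

Our proof needs just one instance of item 1, which we prove directly. It replaces items 2 and 3 by a single chain of inequalities through a Condorcet cycle, and item 4 by taking a maximum.

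**Theorem 2.** *Let $m\ge4$, and let $n=3$ or $n\ge5$. For every $u$, no Condorcet-consistent rule is $u$-strategyproof.*

This adds $n=3,6,8$ to the Condorcet theorem. The proof in [8] uses different constructions for two classes of utilities, and then treats odd and even $n$ separately. Ours uses one construction for all $u$ and $n$.

Section 2 proves Theorem 1, and Section 3 proves Theorem 2. Section 4, which neither proof needs, discusses sharpness. We do not revisit the constructions in [8] or its bound for rank-based rules.

**Credit for ideas.** Lederer's contraction lemma already uses a cyclic profile, and he adds incentive constraints around a cycle in his proof of the Condorcet theorem. Studying the additivity of coalition power goes back to Barberà and Sonnenschein [1] and McLennan [9]. Symmetrizing a rule by averaging is standard. Our last step is a finite form of Hyers's doubling argument for approximately additive functions [6]. No result from these papers is used below.

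## 2. Proof of Theorem 1

We use strategyproofness only in the following form.

> **(S)** If some voters who all report $P$ change their reports, then $u_P$ of the outcome does not increase.

To see this, change the reports one at a time. Each change is a misreport by a voter with ranking $P$.

**Step 0: symmetrize.** Fix three alternatives $x,y,z$. Consider only rankings that put these three on top, followed by the others in a fixed order. The others are dominated and get probability $0$, so we may assume $m=3$.

Now rename the voters and the alternatives uniformly at random, apply the rule, and undo the renaming. The three hypotheses are invariant under renaming. They are also linear conditions on the probabilities, so the averaged rule satisfies them. We may therefore assume that the rule $f$ treats voters symmetrically and alternatives symmetrically. After a positive affine change of utilities, we may also assume
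$$u=(1+\delta,\ 1,\ 0).$$

**Step 1: two blocs.** Let $0\le s\le n$. Suppose that $s$ voters report $xyz$ and the other $n-s$ report $yxz$, and let $g(s)$ be the probability of $x$. By symmetry $y$ has probability $g(n-s)$. Since $z$ is dominated,
$$g(s)+g(n-s)=1. \tag{1}$$

The outcome is the same if the second bloc reports $yzx$ instead. Indeed, $z$ is still dominated by $y$. The bloc prefers $y$ to $x$ under both rankings, so by (S) neither this change nor its reverse can raise the probability of $y$.

For integers $a,b,c\ge0$ with sum $n$, let $f[a,b,c]$ be the outcome when $a$ voters report $xyz$, $b$ report $yzx$, and $c$ report $zxy$. We have just shown that $f[s,n-s,0]=g(s)\,x+g(n-s)\,y$. Rotating the names of the alternatives gives
$$f[a+b,0,c]=g(a+b)\,x+g(c)\,z,\qquad f[0,a+b,c]=g(a+b)\,y+g(c)\,z. \tag{2}$$

**Step 2: the cycle.** Let $p=f[a,b,c]$. In each of the two moves
$$[a+b,0,c]\ \longrightarrow\ [a,b,c]\ \longrightarrow\ [0,a+b,c],$$
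only voters reporting $xyz$ change their reports. So (S) and (2) give the first line below. The other two are the same argument with the names rotated.
$$
\begin{aligned}
(1+\delta)\,g(a+b)&\ \ge\ u_{xyz}(p)\ \ge\ g(a+b),\\
(1+\delta)\,g(b+c)&\ \ge\ u_{yzx}(p)\ \ge\ g(b+c),\\
(1+\delta)\,g(c+a)&\ \ge\ u_{zxy}(p)\ \ge\ g(c+a).
\end{aligned}
$$
In these three rankings each alternative is once first, once second and once third. The middle column therefore sums to $2+\delta$, whatever $p$ is. Writing $G$ for the sum of the right column, we get
$$(1+\delta)\,G\ \ge\ 2+\delta\ \ge\ G .$$
Since $\frac{2+\delta}{1+\delta}\ge2-\delta$, it follows that $|2-G|\le\delta$.

Let $h(s)=g(s)-s/n$ be the advantage over random dictatorship. By (1), we have $h(n-s)=-h(s)$ and $2-G=h(a)+h(b)+h(c)$. Thus
$$|h(a)+h(b)+h(c)|\le\delta\qquad\text{for all integers } a,b,c\ge0 \text{ with } a+b+c=n. \tag{3}$$

**Step 3: take a maximum.** Choose $a$ to maximize $|h(a)|$, and call the maximum $M$. Since $|h(a)|=|h(n-a)|$, we may take $a\le n/2$. Applying (3) to $(a,a,n-2a)$ gives
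$$2M=|2h(a)|\le|h(n-2a)|+\delta\le M+\delta,$$
so $M\le\delta$. The unanimity hypothesis gives $g(n-k)\ge\frac{n-k}{n}+\epsilon$. Hence $\epsilon\le h(n-k)\le M\le\delta$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

Suppose that $f$ is Condorcet-consistent and $u$-strategyproof. Here we use (S) but none of the reductions of Step 0.

Split the voters into three blocs whose sizes are as equal as possible. For $n=3$ and for $n\ge5$ we have $\lceil n/3\rceil<n/2$, so any two blocs form a strict majority. Fix alternatives $x,y,z$, let $W$ list the others in a fixed order, and put
$$
\begin{array}{lll}
P_1=x\,y\,W\,z,\qquad & P_2=y\,z\,W\,x,\qquad & P_3=z\,x\,W\,y,\\
Q_1=x\,W\,z\,y, & Q_2=y\,W\,x\,z, & Q_3=z\,W\,y\,x.
\end{array}
$$
Let $p$ be the outcome when bloc $i$ reports $P_i$ for $i=1,2,3$.

If bloc 1 reports $P_2$ instead, then a majority ranks $y$ first, so $y$ is chosen with certainty. By (S), $u_{P_1}(p)\ge u_2$.

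If bloc 1 reports $Q_1$ instead, then $z$ is the Condorcet winner: blocs 1 and 3 prefer it to $y$, and blocs 2 and 3 prefer it to $x$ and to everything in $W$. Applying (S) to the change from $Q_1$ back to $P_1$ gives $u_{Q_1}(p)\le u_{m-1}$.

The same arguments, with the names rotated, apply to blocs 2 and 3. Put $d=u_2-u_{m-1}$, which is positive because $m\ge4$. Then the function
$$\Phi=\sum_{i=1}^3\,(u_{P_i}-u_{Q_i})$$
has expectation at least $3d$ under $p$.

On each of $x,y,z$, however, $\Phi$ equals $(u_1+u_2+u_m)-(u_1+u_{m-1}+u_m)=d$. On each alternative in $W$ it is negative, because that alternative stands higher in $Q_i$ than in $P_i$. Thus $3d\le d$, a contradiction. $\qquad\blacksquare$

## 4. A refinement and its sharpness

Averaging in place of Step 3 gives slightly more.

**Proposition 3.** *Under the hypotheses of Theorem 1, $\epsilon\le(1-\frac2n)\,\delta$. Equality is attained for $m=n=3$, $k=1$ and every $\delta\in(0,1]$.*

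*Proof.* We keep the notation of Section 2. Efficiency gives $h(0)=h(n)=0$. Put $s=n-k$, and for $0\le t\le n-1$ let
$$D(t)=h(s)+h(t)-h\big((s+t)\bmod n\big).$$
Using $h(n-r)=-h(r)$, we have
$$
D(t)=\begin{cases}
h(s)+h(t)+h(n-s-t)&\text{if } s+t\le n,\\
-\big(h(n-s)+h(n-t)+h(s+t-n)\big)&\text{if } s+t>n.
\end{cases}
$$
So $D(t)\le\delta$ by (3). Moreover $D(0)=D(k)=0$. When we sum over $t$, the last two terms in the definition of $D$ cancel, and therefore
$$n\epsilon\le n\,h(s)=\sum_{t=0}^{n-1}D(t)\le(n-2)\,\delta .$$

For equality, let $m=n=3$ and $u=(1+\delta,1,0)$. Let $\mathrm{Maj}$ select the alternative that at least two voters rank first, or a uniformly random alternative if there is none. Let $f$ use $\mathrm{Maj}$ with probability $\delta$ and uniform random dictatorship otherwise. This rule selects only alternatives that someone ranks first, so it is ex post efficient. It is also $(1,\frac23+\frac\delta3)$-unanimous.

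By symmetry, it suffices to check strategyproofness for a voter with ranking $xyz$. She never gains under random dictatorship. She cannot gain under $\mathrm{Maj}$ if the other two voters share a favorite, or if one of them ranks $x$ first. In the remaining case their favorites are $y$ and $z$. Ranking $x$, $y$ or $z$ first then gives her expected utility $\frac{2+\delta}{3}$, $\frac{2+\delta}{3}$ or $\frac{1-\delta}{3}$, respectively, under $f$. Hence $f$ is $u$-strategyproof. $\qquad\blacksquare$

Taking $\epsilon=k/n$ shows that, for $m,n\ge3$, an ex post efficient, $u$-strategyproof, $(k,1)$-unanimous rule can exist only if $\delta\ge k/(n-2)$. For $k=1$ this threshold appears in a remark in [8, Section 3.3]. We do not know whether Proposition 3 is sharp for general $n$ and $k$.
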